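\documentclass[leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathop{\rm E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\val}{\mathop{\rm val}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Packing and Covering with the Fewest Oracle Calls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a constant factor, how many calls to an optimization oracle are needed to approximately solve packing and covering problems with $m$ constraints. Where oblivious rounding makes $O(k\log m)$ calls, our algorithms make $O(k\log(2m/k))$ if $k\le m$ and $O(m\log(2k/m))$ if $k\ge m$. For $k$ near $m$ this saves a factor of $\log m$ over both multiplicative weights and cutting planes. We prove matching lower bounds, which hold for randomized algorithms as well.
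\end{abstract}

\section{Introduction}

\paragraph{Oblivious Rounding:}
Young \cite{Young} derived algorithms for packing and covering by applying the method of conditional probabilities to a random sample from an unknown optimal solution. They keep a weight for each of the $m$ constraints, call an optimization oracle once per iteration, and update the weights multiplicatively. They take $O(k\log m)$ iterations, where $k$ depends on the width and the accuracy. The factor $\log m$ comes from a union bound over the constraints. For large $k$, cutting-plane methods do better, with $O(m\log k)$ calls. At $k=m$ both bounds are $O(m\log m)$. We show that the correct answer there is $\Theta(m)$.

\paragraph{Light and Heavy Constraints:}
Our analysis starts from an unknown \emph{dual} solution, which exists as long as the oracle's answers do not suffice to solve the problem. We (1) show that a random perturbation of this solution is nearly consistent with all the answers, and (2) choose queries, without knowing the solution, so that such consistency soon becomes impossible.

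The algorithm divides the constraints into two kinds. For the \emph{light} constraints it chooses weights by minimizing an entropy, in the manner of multiplicative weights. For the \emph{heavy} constraints it averages over all possible weights, in the manner of the center-of-gravity method. A constraint is promoted from light to heavy when its weight needs to grow large. The main points are that this mixture still has a good center to query, that promotions cost nothing, and that there are only $O(k)$ of them.

\paragraph{Problem Definitions:}
We use the setting of \cite{Young}. An instance consists of a compact convex set $P$ and an affine map $f:P\to\R^m$. \emph{Generalized packing} asks for $\lambda^*=\min_{x\in P}\max_j f_j(x)$, given that all values $f_j(x)$ lie in an interval of known length $\omega$, the \emph{width}. \emph{Packing} is the case $0\le f\le\omega$. \emph{Covering} asks for $\lambda^*=\max_{x\in P}\min_j f_j(x)$, again with $0\le f\le\omega$. For the last two problems, put $\rho=\omega/\lambda^*\in[1,\infty]$. The algorithms are not told $\rho$.

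An \emph{oracle call} supplies a non-negative $y\in\R^m$ and receives $x$ and $f(x)$, where $x\in P$ minimizes $y\cdot f(x)$ (for covering, maximizes it). An algorithm must output a convex combination of the points it has received.

\paragraph{Quality of Solutions:}
A point is \emph{$\eps$-approximate} if its value is at most $\lambda^*+\eps$ for generalized packing, at most $(1+\eps)\lambda^*$ for packing, and at least $(1-\eps)\lambda^*$ for covering.

\paragraph{Complexity:}
Define
\[
\Lambda(m,k)=k\ln(1+m/k)+m\ln(1+k/m).
\]
This is $\Theta(k\ln(2m/k))$ for $k\le m$ and $\Theta(m\ln(2k/m))$ for $k\ge m$. It is increasing in both arguments and satisfies $\Lambda(cm,ck)=c\Lambda(m,k)$. Hence changing either argument by a constant factor changes it by at most that factor.

\begin{theorem}\label{upper}
There are deterministic algorithms that find an $\eps$-approximate solution using
\begin{itemize}
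\item $O(\Lambda(m,\omega^2/\eps^2))$ oracle calls for generalized packing, when $0<\eps\le\omega$;
\item $O(\Lambda(m,\min(\rho,m)/\eps^2))$ oracle calls for packing or covering, when $0<\eps<1$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{lower}
Let $m$ be at least a suitable absolute constant. Suppose a randomized algorithm makes at most $T$ oracle calls and finds an $\eps$-approximate solution with probability at least $1/2$.
\begin{itemize}
\item If it does so for all generalized packing instances of width at most $\omega$, and $\eps\le\omega/32$, then $T=\Omega(\Lambda(m,\omega^2/\eps^2))$.
\item If it does so for all packing (or all covering) instances with $\omega/\lambda^*\le\rho$, where $\rho\ge2$ and $\eps\le1/32$, then $T=\Omega(\Lambda(m,\min(\rho,m)/\eps^2))$.
\end{itemize}
\end{theorem}

Table~\ref{results} compares these bounds with earlier ones. For example, covering with constant $\eps$ needs only $O(m)$ calls, whatever the width. We count oracle calls only. Between calls our algorithms minimize convex functions and integrate log-concave ones. This is much more work than a multiplicative update, and we do not analyze its running time.

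\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{rcc}
 & $k\le m$ & $k\ge m$\\ \hline
oblivious rounding \cite{Young}: & $O(k\log m)$ & $O(k\log m)$\\
cutting planes \cite{NY}: & $O(m\log 2k)$ & $O(m\log k)$\\
lower bound of \cite{KY}: & \multicolumn{2}{c}{$\Omega_\delta(\min(k\log m,\ m^{1/2-\delta}))$}\\
this paper: & $\Theta(k\log(2m/k))$ & $\Theta(m\log(2k/m))$
\end{tabular}
\caption{Number of oracle calls. For generalized packing $k=\omega^2/\eps^2$. For packing and covering $k=\rho/\eps^2$, and in the last row $\rho$ is capped at $m$.}
\label{results}
\end{table}

\paragraph{Dual Solutions:}
In each algorithm, the best query made is a dual solution that certifies the accuracy of the output. Approximate oracles can also be used (\S\ref{dual}).

\paragraph{Sparse Strategies for Zero-Sum Games:}
Suppose the opponent in a zero-sum game has $m$ pure strategies, the payoffs have range $\omega$, and $k=\omega^2/\eps^2\ge1$. Theorem~\ref{upper} finds an $\eps$-optimal mixed strategy using $O(\Lambda(m,k))$ best responses.

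The strategy can be made uniform without further calls. Reis and Rothvoss \cite{RR} prove that, for $X\subseteq[-1,1]^m$ and $s\le m$, every point in the convex hull of $X$ is within $\ell_\infty$-distance $O(\sqrt{\ln(2m/s)/s})$ of an average of $s$ points of $X$. Apply this to the best responses, padding with zero coordinates if $s>m$. The result is a $2\eps$-optimal strategy that is uniform on a multiset of size $O(k\ln(2+m/k))$, compared with $\lceil(k\ln m)/2\rceil$ for accuracy $\eps$ in \cite{Young}.

\section{Related Work}

Plotkin, Shmoys, and Tardos \cite{PST} obtained width-dependent bounds comparable to Young's; see the survey \cite{AHK}. Width-independent bounds include $O(m\eps^{-2}\log m)$ \cite{GK} and, for covering, $O(m(\eps^{-2}+\log m))$ \cite{GKPV}. Ours is $O(m\log(2/\eps))$. For packing, though not for covering, this last bound also follows directly from the center-of-gravity method \cite{Levin,NY}, since the dual objective is concave and non-negative.

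Klein and Young \cite{KY} proved the lower bound in Table~\ref{results} for packing and covering. It shows that $k\log m$ is optimal for $k$ up to about $\sqrt m$, and they point out the large gap beyond that range. Our theorems close the gap. In particular $k\log m$ stays optimal for $k\le m^{1-\delta}$, and it is not optimal when $k=m^{1-o(1)}$.

Two works on related problems have bounds of a similar shape. Gerchinovitz and Yu \cite{GY} found such a transition for online regression on the $\ell_1$-ball, using Maurey's sampling argument. Their forecaster sees each input before it predicts, whereas a query to the oracle must be chosen before the answer is seen. Bullins, Guzm\'an, Mart\'inez-Rubio, and Molina \cite{BGMM} bound the oracle complexity of Lipschitz convex optimization through the sequential fat-shattering dimension, using strategies that retain all past cuts, as ours do. Their rates are stated up to logarithmic factors, and those factors are our subject.

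For an explicitly given non-negative matrix, Diakonikolas and Kornowski \cite{DK} solve packing and covering with $\tilde O(1/\eps)$ matrix-vector products. They multiply on both sides of the matrix, which an optimization oracle does not allow.

We borrow several ideas. Integrating exponential weights over a convex set is standard in online learning \cite{HAK}. Special treatment of the few constraints in danger appears in \cite{LM,CKMST}. Oracles with asymmetric ranges appear in \cite{AHK}. Our first lower bound, like that of \cite{KY}, is a bound on support size. Our second adapts the nested-box construction of \cite{NY} and the string-guessing analysis of \cite{BGP}.

\section{Introductory Example: Few Constraints}\label{few}

All three problems reduce to one game, with parameters $p,q\ge1$. In each round the algorithm names a probability vector $y\in\R^m$, and an adversary replies with some $g\in[-p,q]^m$ such that $y\cdot g\le0$. The algorithm \emph{wins} as soon as some convex combination of the replies is at most $1$ in every coordinate.

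\begin{proposition}\label{game}
A deterministic algorithm wins within $O(\Lambda(m,pq))$ rounds.
\end{proposition}

In this section and the next, let
\[
k=1024\,pq,\qquad \beta=32(q-p)/k,\qquad\text{so that } |\beta|\le 1/32 .
\]
This section sets up the tools and proves the proposition for $k\ge m$.

\paragraph{Cuts:}
It is convenient to allow queries $y$ with negative coordinates. The procedure $\textsc{Cut}(y)$ plays one round. It names the positive part of $y$, normalized, or an arbitrary probability vector if the positive part is zero. Given the reply $g$, it returns the vector $a$ with $a_j=32g_j/k$ where $y_j\ge0$, and $a_j=32\max(g_j,0)/k$ where $y_j<0$. Then
\begin{equation}\label{cut}
a\cdot y\le0,\qquad a\ge 32g/k,\qquad a_j^2\le\beta a_j+1/k\quad\text{for all } j.
\end{equation}
The last inequality is a rescaling of $(\gamma+p)(q-\gamma)\ge0$, which holds for $\gamma\in[-p,q]$. If $a_1,\ldots,a_t$ are the vectors returned so far, the \emph{penalty} of $z\in\R^m$ is the convex function
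\[
F_t(z)=\sum_{s=1}^t(30-a_s\cdot z)_+ .
\]

\subsection{Existence:}
Until the game is won, there is a whole box of points with small average penalty.

\begin{lemma}\label{box}
Suppose the game is not won after $t$ rounds. Then there is a $z^*\ge0$ with $\sum_jz^*_j=k$ and the following property. Let $B\subseteq\{1,\ldots,m\}$ and $\nu\ge1$ satisfy $\nu|B|\le2k$. Put
\[
\tilde z_j=z_j^*+\beta\nu+\sqrt\nu\,U_j\quad(j\in B),\qquad \tilde z_j=z^*_j\quad(j\notin B),
\]
where the $U_j$ are independent and uniform in $[-1,1]$. Then always $\tilde z_j\ge-2\nu$ and $\sum_j\tilde z_j\le5k$, and $\E[F_t(\tilde z)]\le t/12$.
\end{lemma}
\begin{proof}
By the minimax theorem, some probability vector $y^*$ has $y^*\cdot g>1$ for every reply $g$. Take $z^*=ky^*$. By (\ref{cut}), $a_s\cdot z^*\ge32$ for all $s$. The perturbation moves each coordinate in $B$ by at most $2\nu$, which gives the first two claims.

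Fix $a=a_s$, and let $Q=\nu\sum_{j\in B}(\beta a_j+1/k)$ and $N=\sqrt\nu\sum_{j\in B}a_jU_j$. By (\ref{cut}), $Q\ge0$ and $\E[N^2]\le Q/3$. Also
\[
a\cdot\tilde z=a\cdot z^*+Q-\nu|B|/k+N\ge30+Q+N .
\]
If $Q=0$, then $N=0$ and $a$ contributes no penalty. Otherwise it contributes at most $(-Q-N)_+\le N^2/(4Q)$, whose expectation is at most $1/12$.
\end{proof}

\subsection{Construction:}
We use Pr\'ekopa's theorem \cite{Prekopa}: integrating out some of the variables of a log-concave function leaves a log-concave function. It yields the following form of Gr\"unbaum's inequality, which is well known for linear $X$ \cite{Grunbaum,LV}.

\begin{lemma}\label{center}
Let $W$ have a log-concave density, and let $X$ be a bounded convex function on the convex set where the density is positive. Then $\Pr[X(W)\le\E X(W)]\ge1/e$.
\end{lemma}
\begin{proof}
The set $\{(w,r):X(w)\le r\}$ is convex, so $c(r)=\Pr[X(W)\le r]$ is log-concave by Pr\'ekopa's theorem. As for any distribution function, $\Pr[c(X(W))\le s]\le s$ for $s\in[0,1]$. Hence $\E[\ln c(X(W))]\ge\int_0^1\ln s\,ds=-1$. Jensen's inequality gives $\ln c(\E X(W))\ge-1$.
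\end{proof}

Assume $k\ge m$ and let $\nu=k/m$. Define
\[
D=\Big\{z: z_j\ge-2\nu\text{ for all }j,\ \sum_jz_j\le5k\Big\},\qquad Z_t=\int_D e^{-F_t(z)}\,dz .
\]
In round $t+1$ the algorithm calls $\textsc{Cut}(\bar z)$, where $\bar z$ is the mean of the density $e^{-F_t}/Z_t$ on $D$.

By Lemma~\ref{center} and (\ref{cut}), at least a $1/e$ fraction of the mass has $a_{t+1}\cdot z\le0$. That mass shrinks by a factor of at least $e^{30}$, so $Z_{t+1}\le e^{-1/3}Z_t$. Initially $Z_0=(7k)^m/m!\le(7e\nu)^m$. If the game is not won after $t$ rounds, Lemma~\ref{box} with $B=\{1,\ldots,m\}$ and Jensen's inequality give $Z_t\ge(2\sqrt\nu)^me^{-t/12}$. Comparing the two bounds,
\[
t\le4m\ln(7e\sqrt\nu/2)\le 2m\ln(100\,k/m).
\]
This proves Proposition~\ref{game} for $k\ge m$.

\section{Algorithm for Generalized Packing}\label{many}

Now assume $k<m$. Integrating over all $m$ coordinates is too expensive, so we integrate only over a set $B$ of heavy coordinates. The set $A$ of remaining coordinates is light. Let $\kappa=\ln(m/k)$ and $\tau=3\kappa+10$, and define
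\[
\phi(s)=s\ln(ms/k)\quad(s\ge0),\qquad \psi(s)=\kappa+\tau(s-1)+(s+2)\quad(s\ge-2),
\]
with value $\infty$ elsewhere. Note that $\phi(0)=0$ and $\phi(1)=\kappa$.

A light coordinate $j$ may also buy extra weight $u_j$ at price $\tau$ per unit. For $u\in\R^A$ and $z\in\R^m$, let
\[
H_u(z)=\sum_{j\in A}\big[\phi(z_j-u_j)+\tau u_j\big]+\sum_{j\in B}\psi(z_j)+F_t(z)
\]
if $\sum_jz_j\le5k$, and $H_u(z)=\infty$ otherwise. For $\zeta\in\R^B$, call $\{z:z_B=\zeta\}$ the \emph{fiber} of $\zeta$. Define
\[
G_u(\zeta)=\min_{z:\,z_B=\zeta}H_u(z),\qquad
Y(u)=-\ln\int_{\R^B}e^{-G_u(\zeta)}\,d\zeta,\qquad
\Phi=\min_{u\ge0}Y(u).
\]
When $B$ is empty the integral is just the value of the integrand. The potential $\Phi$ takes the place of a pessimistic estimator. The order of the three operations matters: minimize over the light weights, integrate over the heavy ones, and then minimize over $u$.

The function $H$ is jointly convex and lower semicontinuous in $(u,z)$. For bounded $u$, it is finite only on a bounded set of $z$. So the first minimum is attained, and $G$ is jointly convex and lower semicontinuous. By Pr\'ekopa's theorem $Y$ is convex, and by Fatou's lemma it is lower semicontinuous. Moreover $Y(0)$ is finite, and $Y(u)=\infty$ for all $u\ge0$ outside a bounded set. So the minimum defining $\Phi$ is attained and finite.

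Since $\phi$ is strictly convex, $H_0$ has a unique minimizer $z(\zeta)$ on each fiber where $G_0(\zeta)$ is finite. The \emph{center} is $\bar z=\E[z(\zeta)]$, where $\zeta$ has density proportional to $e^{-G_0}$. The algorithm is in Figure~\ref{alg}, where $\one_B$ is the indicator vector of $B$.

\begin{figure}[t]
\begin{tabbing}
99. \=\hspace{3ex}\=\hspace{3ex}\=\kill
\textsc{Win-Game}$(m,p,q)$\\
1. \>$B\leftarrow\{\}$; $t\leftarrow0$\\
2. \>{\bf repeat}\\
3. \>\>{\bf while} $Y(0)>\Phi$ {\bf do}\\
4. \>\>\>choose $u\ge0$ minimizing $Y$ and $j\in A$ with $u_j>0$; move $j$ from $A$ to $B$\\
5. \>\>compute the center $\bar z$\\
6. \>\>$a_{t+1}\leftarrow\textsc{Cut}(\bar z+\beta\one_B)$; $t\leftarrow t+1$\\
7. \>{\bf until} some convex combination of the replies is at most $1$ in every coordinate\\
8. \>{\bf return} that combination
\end{tabbing}
\caption{Algorithm for $k<m$. Each execution of line 4 is a \emph{promotion}.}
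\label{alg}
\end{figure}

\subsection{Existence:}
Until the game is won the potential is small, and each heavy coordinate lowers the bound on it.

\begin{lemma}\label{small}
If the game is not won after $t$ rounds and $|B|\le2k$, then
\[
\Phi\le(\tau+1)k+t/12-1.9(\kappa+4)|B| .
\]
\end{lemma}
\begin{proof}
Take $z^*$ and $\tilde z$ from Lemma~\ref{box} with $\nu=1$, and let $u_j=(z_j^*-1)_+$ for $j\in A$. The vector $\tilde z_B$ is uniform on a box of volume $2^{|B|}\ge1$. Restricting the integral to this box and applying Jensen's inequality gives $\Phi\le Y(u)\le\E[H_u(\tilde z)]$.

Since $\phi(s)\le\kappa s\le\tau s$ on $[0,1]$, a light coordinate contributes at most $\tau z_j^*$. A heavy coordinate contributes
\[
\E[\psi(\tilde z_j)]=(\tau+1)(z_j^*+\beta)-2\kappa-8\le(\tau+1)z_j^*-1.9(\kappa+4),
\]
where we used $|\beta|\le1/32$. The penalty contributes at most $t/12$.
\end{proof}

\subsection{Construction:}
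We show that promotions preserve the potential and that cuts raise it.

\begin{lemma}\label{promote}
A promotion does not decrease $\Phi$.
\end{lemma}
\begin{proof}
Let $j$ be promoted. The chosen minimizer has $u_j>0$ and $Y$ is convex, so dropping the constraint $u_j\ge0$ does not lower the minimum. That is, $Y(u',r)\ge\Phi$ for every $u'\ge0$ indexed by $A\setminus\{j\}$ and every \emph{real} value $r$ of $u_j$.

Use primes for the functions after the promotion. If $z_j=s\ge-2$, then $\phi(1)=\kappa$ gives
\[
H'_{u'}(z)=H_{(u',\,s-1)}(z)+(s+2).
\]
The new fiber of $(\zeta,s)$ lies inside the old fiber of $\zeta$, so $G'_{u'}(\zeta,s)\ge G_{(u',s-1)}(\zeta)+(s+2)$. Integrating first over $\zeta$ and then over $s$,
\[
e^{-Y'(u')}\le\int_{-2}^\infty e^{-Y(u',\,s-1)}\,e^{-(s+2)}\,ds\le e^{-\Phi}. \qedhere
\]
\end{proof}

\begin{lemma}\label{progress}
If $|B|\le2k$, then line 6 increases $Y(0)$ by at least $1/7$.
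\end{lemma}
\begin{proof}
Write $H$ and $G$ for $H_0$ and $G_0$ before the cut, and let $a$ be the new vector. Put $Q=\sum_{j\in B}(\beta a_j+1/k)\ge0$. Since $a\cdot(\bar z+\beta\one_B)\le0$,
\begin{equation}\label{shift}
a\cdot\bar z\le|B|/k-Q\le2-Q .
\end{equation}
Call $\zeta$ \emph{exposed} if $G(\zeta)$ is finite and the fiber contains a $z$ with $H(z)\le G(\zeta)+2$ and $a\cdot z\le a\cdot\bar z$.

\smallskip
\emph{Many fibers are exposed.}
Draw $\zeta$ with density proportional to $e^{-G}$. Let $h$ be $G(\zeta)$ plus an independent exponential variable of mean $1$. Then $(\zeta,h)$ has density proportional to $e^{-h}$ on the convex set $\{h\ge G(\zeta)\}$, which is a log-concave density. On that set the function
\[
X(\zeta,h)=\min\{a\cdot z:\ z_B=\zeta,\ H(z)\le h\}
\]
is bounded and convex. It is at most $a\cdot z(\zeta)$, so $\E X\le a\cdot\bar z$. By Lemma~\ref{center}, $X\le a\cdot\bar z$ with probability at least $e^{-1}$. Also $h>G(\zeta)+2$ with probability $e^{-2}$. Thus $\zeta$ is exposed with probability at least $e^{-1}-e^{-2}$.

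\smallskip
\emph{On an exposed fiber, $G$ rises by at least $1$.}
Let $z$ be as in the definition, and let $z'$ be any point of the same fiber with $H(z')\le G(\zeta)+1$. It suffices to show $a\cdot z'\le29$, since then the new cut adds at least $1$ to $H(z')$. Write $r=a\cdot z$, $r'=a\cdot z'$, and $d=r'-r$. We may assume $r'>2$. By (\ref{shift}), $r\le2-Q$, so $Q\le d$ and $|r+r'|\le d+4$.

For $s,s'\ge0$, with $0/0$ read as $0$,
\[
\phi(s)+\phi(s')-2\phi\Big(\frac{s+s'}2\Big)\ge\frac{(s-s')^2}{2(s+s')}.
\]
This follows from $(1+\theta)\ln(1+\theta)+(1-\theta)\ln(1-\theta)\ge\theta^2$ with $\theta=(s-s')/(s+s')$. The other terms of $H$ are convex, and the midpoint of $z$ and $z'$ lies in the fiber. Therefore
\[
\sum_{j\in A}\frac{(z_j-z_j')^2}{z_j+z_j'}\le2\big[H(z)+H(z')-2G(\zeta)\big]\le6 .
\]
The points $z$ and $z'$ agree on $B$, so Cauchy--Schwarz and (\ref{cut}) give
\begin{align*}
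d^2&\le6\sum_{j\in A}(z_j+z'_j)\,a_j^2\\
&\le6\sum_{j\in A}(z_j+z'_j)(\beta a_j+1/k)+6\sum_{j\in B}(z_j+z'_j+4)(\beta a_j+1/k)\\
&\le6\big[\beta(r+r')+10+4Q\big]\\
&\le6\big[(d+4)/32+10+4d\big].
\end{align*}
The terms added in the second line are non-negative because heavy coordinates are at least $-2$. The third line uses $\sum_j(z_j+z'_j)\le10k$. The resulting inequality forces $d<27$, and so $r'<29$.

\smallskip
On the remaining fibers $G$ does not decrease. So $\int e^{-G}$ is multiplied by at most $1-(e^{-1}-e^{-2})(1-e^{-1})<e^{-1/7}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{game} for $k<m$]
Initially $\Phi\ge-k/e$, since $\phi\ge-k/(em)$. Neither cuts nor promotions decrease $\Phi$. Consider the moments just after a promotion or just before a cut; at these moments the game is not yet won. We show by induction that at each of them
\begin{equation}\label{invariant}
|B|\le5k/3\qquad\text{and}\qquad t\le51(\kappa+4)k .
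\end{equation}

Since the previous such moment, $|B|$ has grown by at most $1$. So $|B|\le2k$ now, and the same held at every earlier cut. Each cut is made when $\Phi=Y(0)$. If the cut is not followed by a promotion, then $\Phi=Y(0)$ afterwards too, and Lemma~\ref{progress} shows that $\Phi$ rose by at least $1/7$. At most $|B|$ cuts have been followed by a promotion. Hence
\[
\Phi\ge-k/e+(t-|B|)/7 .
\]
Combine this with Lemma~\ref{small}, using $1/7-1/12>1/17$ and $\tau+1+1/e\le3(\kappa+4)$:
\[
t/17+1.8(\kappa+4)|B|\le3(\kappa+4)k .
\]
This implies (\ref{invariant}). The algorithm therefore wins within $51k(\ln(m/k)+4)+1$ rounds.
\end{proof}

\paragraph{From the game to generalized packing:}
When the game algorithm names $y$, call the oracle on $y$ and let $v=y\cdot f(x)$. Then $v\le\lambda^*$. Reply with $g=(f(x)-v\one)/\eps$. This is legal for $p=q=\omega/\eps$, and $y\cdot g=0$.

Suppose the winning combination has coefficients $w_s$, and let $V$ be the largest $v$ seen. Then $\bar x=\sum_sw_sx_s$ satisfies $f_j(\bar x)\le V+\eps\le\lambda^*+\eps$ for every $j$. This proves the first part of Theorem~\ref{upper}.

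\section{Packing and Covering Algorithms}\label{packing}

The reductions in this section use replies of the form
\[
g_{s,j}=\pm\big(f_j(x_s)/b_s-1\big)/\delta,\qquad b_s>0,\quad 0<\delta<1,
\]
with the plus sign for packing and the minus sign for covering. Given winning coefficients $w_s$, let $\bar x$ be the average of the $x_s$ with weights proportional to $w_s/b_s$. Rearranging $\sum_sw_sg_{s,j}\le1$ gives
\begin{equation}\label{average}
f_j(\bar x)\le(1+\delta)\max_sb_s\ \ \text{(packing)},\qquad
f_j(\bar x)\ge(1-\delta)\min_sb_s\ \ \text{(covering)}.
\end{equation}
Oracle queries are probability vectors, and $v$ denotes the objective value of the oracle's answer. Let $V$ be the largest $v$ seen for packing, and the smallest for covering. Thus $V\le\lambda^*$ for packing and $V\ge\lambda^*$ for covering.

For each problem we give one algorithm with $O(\Lambda(m,\rho/\eps^2))$ calls and another with $O(\Lambda(m,m/\eps^2))$ calls. Alternating between the two until one finishes proves the second part of Theorem~\ref{upper}.

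\subsection{Small Width:}
Let $R\ge1$ be a guess for $\rho$, and take $\delta=\eps$. Pass each $y$ named in the game to the oracle.

For packing, use $b=\max(v,\omega/R)$. The reply is legal for $p=1/\eps$ and $q=R/\eps$. Accept the result if $\max_jf_j(\bar x)\le(1+\eps)V$. Suppose $R\ge2\rho$. By (\ref{average}), $\lambda^*\le\max_jf_j(\bar x)\le(1+\eps)\max(V,\omega/R)$. Since $(1+\eps)\omega/R<\lambda^*$, the last maximum is $V$, and the result is accepted.

For covering, abandon the guess if $v<\omega/R$, which cannot happen when $R\ge\rho$. Otherwise use $b=v$. The reply is legal for $p=R/\eps$ and $q=1/\eps$, and (\ref{average}) gives $f_j(\bar x)\ge(1-\eps)V$.

In both cases a guess costs $O(\Lambda(m,R/\eps^2))$ calls. Try the guesses $R_0,R_1,\ldots$ defined by $\Lambda(m,R_i/\eps^2)=2^i\Lambda(m,1/\eps^2)$. The costs grow geometrically, and the search ends by the first $R_i\ge2\rho$. The total is $O(\Lambda(m,\rho/\eps^2))$.

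\subsection{Arbitrary Width:}
Take $\delta=\eps/3$. We use two familiar devices, a floor on the weights (as in \cite{CKMST}) and the deletion of covered constraints. In both cases $pq=m/\delta^3$, and $\Lambda(m,m/\delta^3)=O(m\ln(2/\eps))=O(\Lambda(m,m/\eps^2))$. If the oracle ever gives $v=0$, the returned point is optimal and we stop. (For packing, the query below is positive, so $f(x)=0$. For covering, $\lambda^*=0$.)

For packing, when the game names $y$, query $(y+(\delta/m)\one)/(1+\delta)$ and use $b=(1+\delta)v$. Then $y\cdot f(x)\le b$ and $f_j(x)\le mb/\delta$, so the reply is legal for $p=1/\delta$ and $q=m/\delta^2$. By (\ref{average}), $f_j(\bar x)\le(1+\delta)^2V\le(1+\eps)V$.

For covering, maintain a set $J$ of deleted constraints, initially empty. When the game names $y$, query the normalized restriction of $y$ to the complement of $J$. If that restriction is zero, query the uniform vector on the complement. There are two cases.
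\begin{itemize}
\item Some $j\notin J$ has $f_j(x)\ge mv/\delta$. Add $j$ to $J$, save $x$ as $x^{(j)}$, and repeat with the same $y$. This happens at most $m$ times in all.
\item Otherwise reply as above with $b=v$ on the coordinates outside $J$, and with $0$ on $J$. Then $y\cdot g=0$, and the reply is legal for $p=m/\delta^2$ and $q=1/\delta$.
\end{itemize}
When the game is won, (\ref{average}) holds for each $j$ that was never deleted. If instead every constraint is deleted, let $\bar x$ be any returned point. Output
\[
(1-\delta|J|/m)\,\bar x+(\delta/m)\sum_{j\in J}x^{(j)} .
\]
This point has $f_j\ge V$ for $j\in J$, and $f_j\ge(1-\delta)^2V\ge(1-\eps)V$ for $j\notin J$.

\section{Dual Solutions and Approximate Oracles}\label{dual}

Each guarantee above compares the output with $V$, not just with $\lambda^*$. The query that attains $V$ is therefore a dual solution proving that the output is $\eps$-approximate.

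These comparisons do not use the optimality of the oracle's answers. Suppose, as in \cite{Young}, that the oracle has relative error $\delta_1$ and absolute error $\delta_2$. For the two packing problems, $V\le(1+\delta_1)\lambda^*+\delta_2$, and the bounds on the number of calls are unchanged. For covering, $V\ge\lambda'=(1-\delta_1)\lambda^*-\delta_2$, and if $\lambda'>0$ the bound holds with $\rho=\omega/\lambda'$.

\section{Lower Bounds}

We prove Theorem~\ref{lower} by combining independent hard pieces of constant width. Assume $\eps\le1/32$. For a finite non-empty $S\subset\R^d$, let
\[
\val(S)=\min_{g\in{\rm conv}(S)}\max_jg_j=\max_y\min_{g\in S}y\cdot g,
\]
where $y$ ranges over probability vectors. A \emph{block} is a finite set $K\subset[-1/2,1/2]^d$ with $\val(K)=0$. A subset $S\subseteq K$ is \emph{deficient} if it is empty or $\val(S)\ge4\eps$.

Given $r$ blocks, assign each its own $d$ coordinates. Each $g$ in a block gives a point that equals $\one+g$ on those coordinates (for covering, $\one-g$) and $0$ elsewhere. Let $P$ be the convex hull of these points and let $f$ be the identity. The oracle always returns one of these points. We may take $\omega=3/2$.

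\begin{lemma}\label{sum}
This instance has $\lambda^*=1/r$. If the returned points form a deficient set in at least half of the blocks, then no convex combination of them is $\eps$-approximate.
\end{lemma}
\begin{proof}
Consider a combination of value $\lambda$ that puts mass $\mu_b$ on block $b$. For packing, $\mu_b\le\lambda$ for all $b$, so $\lambda\ge1/r$. Equal masses on optimal points of the blocks attain this value. In a deficient block, $\mu_b\le\lambda/(1+4\eps)$. Summing over the blocks gives $\lambda r\ge1+4\eps/(2+4\eps)>1+\eps$.

For covering, $\mu_b\ge\lambda$ for all $b$, and again $\lambda^*=1/r$. In a deficient block, $\mu_b\ge\lambda/(1-4\eps)$. Summing gives $\lambda r\le1-4\eps/(2-4\eps)<1-\eps$.
\end{proof}

\subsection{Many Constraints:}
Here every good solution has large support.

\begin{lemma}\label{support}
There is an integer $C\ge2$ with the following property. For all integers $s,\ell\ge1$ with $s\le1/(1024\eps^2)$, there is a block with at most $sC^\ell$ coordinates in which every set of at most $s\ell/2$ points is deficient.
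\end{lemma}
\begin{proof}
Let $n=s\ell$, and let $h$ be uniform in $\{\pm1\}^n$. Given $x\in\R^n$, split it into $\ell$ pieces of $s$ coordinates each. For a piece $x'$, the Paley--Zygmund inequality with $\E[(h\cdot x')^4]\le3\|x'\|_2^4$, together with symmetry, gives $\Pr[h\cdot x'\ge\|x'\|_2/2]\ge3/32$. The pieces are independent and $\|x'\|_2\ge\|x'\|_1/\sqrt s$. So
\[
\Pr\big[h\cdot x\ge\|x\|_1/(2\sqrt s)\big]\ge\eta:=(3/32)^\ell .
\]
The net theorem \cite{HW,BEHW} says that, for any distribution and any family of VC-dimension $\Delta$, some $O((\Delta/\eta)\log(2/\eta))$ points meet every member of measure at least $\eta$. Halfspaces in $\R^n$ have $\Delta=n+1$. Hence there is a set $\mathcal H$ of at most $sC^\ell$ sign vectors such that $\max_{h\in\mathcal H}h\cdot x\ge\|x\|_1/(2\sqrt s)$ for all $x$.

The block has a coordinate for each $h\in\mathcal H$ and a point $g^{(i)}$ for each $i\le n$, given by $g^{(i)}_h=(h_i-h\cdot\one/n)/4$. For a probability vector $w$,
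\[
\max_h\sum_iw_ig^{(i)}_h=\max_h\frac{h\cdot(w-\one/n)}4\ge\frac{\|w-\one/n\|_1}{8\sqrt s}.
\]
The left side is $0$ for uniform $w$ and is never negative, so the block has value $0$. If $w$ has at most $n/2$ non-zero entries, the right side is at least $1/(8\sqrt s)\ge4\eps$.
\end{proof}

With $r$ such blocks, Lemma~\ref{sum} shows that success requires more than $rs\ell/4$ calls.

\subsection{Few Constraints:}
Here the points needed for a good solution are hard to find.

\begin{lemma}\label{hidden}
Let $n$ be a power of $2$, and let $L\ge2$ be an integer with $32^L\le1/(8\eps\sqrt n)$. There is a distribution on instances made of $r$ blocks, each with $2n$ coordinates, on which success with probability at least $1/2$ requires $T\ge rn(L-1)/8$.
\end{lemma}
\begin{proof}
\emph{The blocks.}
Let $M$ be an $n\times n$ Hadamard matrix. For a probability vector $y=(y^+,y^-)\in\R^{2n}$, let $\xi(y)=M(y^+-y^-)$. Every $\xi$ with $\|\xi\|_\infty\le1/\sqrt n$ has this form, since $\|M^{-1}\xi\|_1\le\|\xi\|_2\le1$.

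Independently for each block, draw uniform sign vectors $\sigma_1,\ldots,\sigma_L\in\{\pm1\}^n$. Put
\[
\delta_l=8^{-l}/\sqrt n,\qquad c_0=0,\qquad c_l=c_{l-1}+\delta_l\sigma_l,\qquad \Gamma=4^{-L}\delta_L/2\ge4\eps .
\]
Then $\|c_{l'}-c_l\|_\infty\le\delta_l/7$ whenever $l'>l\ge0$. For each \emph{level} $l\in\{1,\ldots,L\}$, index $i\le n$, and $e=\pm1$, the block has a point $g$ defined by
\[
y\cdot g=-\Gamma-\alpha(\xi(y)),\qquad\text{where}\quad\alpha(\xi)=4^{-l}\big[e(\xi_i-c_{l,i})-\delta_l/2\big].
\]
Its entries have absolute value at most $1/64+(1+1/7+1/16)/4<1/2$.

For every $\xi$, some point of level $L$ has $\alpha\ge-\Gamma$. At $\xi=c_L$, the points of level $L$ have $\alpha=-\Gamma$, and those of level $l<L$ have $\alpha\le4^{-l}\delta_l(1/7-1/2)\le-2\Gamma$. So the block has value $0$, and any subset with no point of level $L$ is deficient.

\smallskip
\emph{The oracle.}
Suppose a query puts mass $\mu_b$ on block $b$. Its normalized restriction to the block (uniform if $\mu_b=0$) determines a vector $\xi$ for that block. The oracle must maximize $\mu_b(\alpha+\Gamma-1)$ for packing, or $\mu_b(\alpha+\Gamma+1)$ for covering. Rank the points by this quantity, breaking ties in favor of the lexicographically first label $(b,l,i,e)$. The oracle returns the top point.

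We reveal the signs $\sigma_{l,i}$ only as needed, and level by level within each block. A block's \emph{current} level is its first level with a hidden sign. A point is \emph{known} once its sign $\sigma_{l,i}$ is revealed, because its coordinates are then determined.

For a hidden sign at a current level $l$, let $\theta_i=|\xi_i-c_{l-1,i}|+\delta_l$. Then $|\xi_i-c_{l,i}|\le\theta_i$, with equality for at least one value of the sign. Call equality a \emph{hit}. The sign's \emph{threat} is the rank that the better of its two points would have after a hit, and it can be computed from what has been revealed. To answer a query, repeatedly reveal the sign with the highest threat, until there is a hit or no hidden sign remains.

We claim that the top point is then known. Suppose a hit occurred, and consider the moment just before it. Every other hidden sign at a current level has a lower threat, so its points rank below the hit point. Now consider a point at a level beyond its block's current level $l$. For the revealed signs of level $l$, set $\theta_i=|\xi_i-c_{l,i}|$, and let $\theta=\max_i\theta_i$ over all $n$ indices. Then $\theta\ge\delta_l$ and $\theta\ge\|\xi-c_l\|_\infty$. Some known point or threat at level $l$ has $\alpha=4^{-l}(\theta-\delta_l/2)\ge4^{-l}\theta/2$. The point under consideration has $\alpha\le4^{-l-1}(\theta+\delta_l/7)<4^{-l}\theta/2$ and a later label. So it ranks below a known point or the hit point. This proves the claim.

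\smallskip
\emph{The count.}
By the claim, the oracle's answers depend only on revealed signs, so the hidden signs stay uniform given the history. Each revealed sign is thus a hit with probability at least $1/2$, and $T$ calls reveal at most $2T$ signs in expectation. By Lemma~\ref{sum}, success requires a point of level $L$ from more than $r/2$ blocks, and hence at least $rn(L-1)/2$ revealed signs. By Markov's inequality, the success probability is at most $4T/(rn(L-1))$.
\end{proof}

\subsection{Choice of Parameters:}
\begin{proof}[Proof of Theorem~\ref{lower}]
Assume $m\ge C$. Take $r=\max(1,\lfloor\min(\rho/2,m/C)\rfloor)$ blocks, each with at most $d=\lfloor m/r\rfloor\ge C$ coordinates. Repeat constraints to reach exactly $m$. Then $\omega/\lambda^*=3r/2\le\rho$. There are two cases.

If $\eps\sqrt d\ge2^{-13}$, use Lemma~\ref{support} with $s=\lfloor\min(1/(1024\eps^2),d/C)\rfloor$ and $\ell=\lfloor\log_C(d/s)\rfloor$. Both are at least $1$, and $s=\Theta(\eps^{-2})$. So $s\ell=\Theta(\Lambda(d,\eps^{-2}))$.

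Otherwise use Lemma~\ref{hidden}, with $n$ the largest power of $2$ not exceeding $d/2$ and $L=\lfloor\log_{32}(1/(8\eps\sqrt n))\rfloor\ge2$. Then $n(L-1)=\Theta(\Lambda(d,\eps^{-2}))$.

In both cases
\[
T=\Omega\big(r\Lambda(d,\eps^{-2})\big)=\Omega\big(\Lambda(rd,r/\eps^2)\big)=\Omega\big(\Lambda(m,\min(\rho,m)/\eps^2)\big).
\]
For generalized packing, scale so that $\omega=1$ and use the packing instance with $r=1$. Its values lie in $[1/2,3/2]$ and $\lambda^*=1$, so additive and relative error coincide.
\end{proof}

\section{Conclusion}

\paragraph{Work between calls:}
Our algorithms compute exact centers and exact minimizers of $Y$. We expect that random-walk methods for log-concave functions \cite{LV} give a polynomial-time version, but we have not proved this. It is open whether the optimal number of calls can be reached with work per call close to that of a multiplicative update.

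\paragraph{Integer solutions:}
The outputs in \S\ref{packing} are non-uniform combinations of the oracle's answers, so they do not improve the integer packing and covering results of \cite{Young}. It would be interesting to know whether promoting heavy constraints helps there too.

\end{document}
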